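\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lalg}{\mathcal{L}^{\mathrm{alg}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\otimesL}{\otimes^{\mathbb{L}}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\RHom}{\mathsf{R}\mathrm{Hom}}
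\newcommand{\tor}{\mathrm{tor}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Iw}{\mathrm{Iw}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Exterior powers without localization]
{Exterior powers in equivariant Iwasawa theory for CM-fields without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quotients of top exterior powers of Iwasawa modules over CM-fields are related to tuples of algebraic $p$-adic $L$-functions.
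Kataoka expressed this relation as an equivariant exact sequence, under a torsion hypothesis and after localizing away from certain exceptional primes.
In this paper we compute the contribution of the exceptional primes.
This gives an exact sequence over the whole Iwasawa algebra, and for a pair of conjugate CM-types it needs no torsion hypothesis.
Over imaginary quadratic fields, we also extend the exact sequence for the pseudo-null unramified Iwasawa module to arbitrary tame ramification.
Finally, without assuming pseudo-nullity, we describe the maximal finite submodule of that module in terms of codimension one data.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A main conjecture in Iwasawa theory describes the codimension one support of an arithmetic module by one $p$-adic $L$-function.
Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi, and Taylor \cite{BCG+} found that, over an imaginary quadratic field, two $p$-adic $L$-functions govern the codimension two support of the unramified Iwasawa module, provided that it is pseudo-null as Greenberg conjectured.
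In \cite{BCG+b} this was carried over to CM-fields, where a quotient of a top exterior power takes the place of the Iwasawa module.
Kataoka \cite{Kat} then refined these results to exact sequences in the equivariant setting, in which the Galois group may have $p$-torsion.

Both main theorems of \cite{Kat} come with restrictions.
The first one holds only after localization away from certain closed subsets attached to the $p$-adic primes, which always include the maximal ideals of the trivial and the Teichm\"uller components.
It also depends on a torsion hypothesis \cite[Assumption 4.1]{Kat}.
At the excluded primes one has \cite[Theorem 5.9]{BCG+b}, which concerns codimension two in the non-equivariant case, and a sequence at the end of \cite[\S 5.2]{Kat}, whose outer terms are left undetermined.
(The difficulty does not arise in the analogue for supersingular elliptic curves \cite{Kat2}, where the local modules are free.)
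The second main theorem of \cite{Kat} does not allow tame ramification of index divisible by $p$, and it involves a finite module of unspecified order.

In this paper we remove these restrictions.
We state the results in \S \ref{subsec:first} and \S \ref{subsec:second}, and we describe the method in \S \ref{subsec:idea}.

\subsection{The first main theorem}\label{subsec:first}

Here we treat a pair of conjugate CM-types.
Theorem \ref{thm:general} covers arbitrary tuples.

Let $p$ be an odd prime and $E$ a CM-field of degree $2d$.
We assume that $E$ admits a CM-type, that is, a subset $\cS$ of the set $S_p(E)$ of $p$-adic primes such that $S_p(E) = \cS \sqcup \ol{\cS}$.
Let $\tilde{E}$ be the compositum of the $\Z_p$-extensions of $E$, and let $K$ be a finite extension of $\tilde{E}(\mu_p)$ which is abelian over $E$.
Put $\cG = \Gal(K/E)$ and $\RR = \Z_p[[\cG]]$.
We fix a finite set $\Sigma$ of places of $E$ containing the infinite places, the $p$-adic primes, and the primes whose ramification index in $K/E$ is divisible by $p$.
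Its set of finite primes is denoted by $\Sigma_f$.

We use the following objects of \cite{Kat}; see also \S \ref{sec:complexes}.
\begin{itemize}
\item
For $S \subset \Sigma_f$, the module $X_S(K)$ is the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S$, and $X(K) = X_{\emptyset}(K)$.
\item
For a finite prime $v$ with decomposition group $\cG_v \subset \cG$, the module $D_v(K)$ is induced from the maximal abelian pro-$p$ quotient of $\Gal(\ol{E_v}/K_w)$, where $w \mid v$.
We put $D_S(K) = \bigoplus_{v \in S} D_v(K)$.
\item
$\Lalg_{\Sigma, S} \in \RR$ is the algebraic $p$-adic $L$-function. We allow it to be a zero-divisor (Definition \ref{defn:L}).
\item
$\cF = \Fitt_{\RR}(H^2_{\Iw}(K_{\Sigma}/K, \Z_p)^{\iota})$, where $K_{\Sigma}$ is the maximal extension of $K$ unramified outside $\Sigma$.
\end{itemize}

We now define the correction factors.
Let $\kappa$ be the cyclotomic character and $I$ the augmentation ideal of $\RR$.
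Define ideals of $\RR$ by
\[
I_v = (g - 1 \mid g \in \cG_v), \qquad J_v = (g - \kappa(g) \mid g \in \cG_v).
\]
For $\pe \in S_p(E)$, let $\deg(\pe) = [E_{\pe}:\Q_p]$ and let $t_{\pe}$ be the order of the torsion subgroup of $\cG_{\pe}$.
We put
\[
\fa'_{\pe} = I_{\pe}^{\deg(\pe)-1} J_{\pe},
\qquad
\fa_{\pe} =
\begin{cases}
\fa'_{\pe} & (\mu_p \not\subset E_{\pe})\\
\fa'_{\pe} + t_{\pe} I_{\pe}^{\deg(\pe)-2}(I_{\pe} \cap J_{\pe}) & (\mu_p \subset E_{\pe}).
\end{cases}
\]
For $\TT \subset S_p(E)$, put $\fa_{\TT} = \prod_{\pe \in \TT} \fa_{\pe}$ and $\fa'_{\TT} = \prod_{\pe \in \TT} \fa'_{\pe}$.

Let $K'$ be the compositum of $K$ with the maximal abelian pro-$p$ extension of $E$ unramified outside $\Sigma$.
The extension $K'/K$ is finite.
It is trivial if, for example, $K$ is a ray class field $E(\mathfrak{f}p^{\infty})$ and $\Sigma_f$ is the set of primes dividing $\mathfrak{f}p$.
Let $X'_{\Sigma_f}(K)$ be the kernel of $X_{\Sigma_f}(K) \to \Gal(K'/K)$.
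Similarly, let $D'_v(K) \subset D_v(K)$ be induced from the subgroup of elements that act trivially on the maximal abelian pro-$p$ extension of $E_v$, and put $D'_S(K) = \bigoplus_{v \in S} D'_v(K)$.

\begin{thm}\label{thm:first}
Let $\cS$ be a CM-type.
\begin{itemize}
\item[(1)]
There is an exact sequence of $\RR$-modules
\[
0 \to \frac{\left(\bigwedge_{\RR}^d X_{\Sigma_f}(K)\right)_{/\tor}}
{\bigwedge_{\RR}^d D_{\cS}(K) + \bigwedge_{\RR}^d D_{\ol{\cS}}(K)}
\to \frac{\RR}{\fa_{\cS} \Lalg_{\Sigma, \Sigma_f \setminus \cS} + \fa_{\ol{\cS}} \Lalg_{\Sigma, \Sigma_f \setminus \ol{\cS}}}
\to \frac{\RR}{\fb} \to 0.
\]
If $K' = K$, then $\fb = I^{d-1}\cF$.
In general $\fb$ is given by \eqref{eq:b}; it contains $I^{d-1}\cF$, and $\fb/I^{d-1}\cF$ is finite and supported at most at the maximal ideal $(p, I)$.
\item[(2)]
For every $K$ there is an exact sequence of $\RR$-modules
\[
0 \to \frac{\left(\bigwedge_{\RR}^d X'_{\Sigma_f}(K)\right)_{/\tor}}
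{\bigwedge_{\RR}^d D'_{\cS}(K) + \bigwedge_{\RR}^d D'_{\ol{\cS}}(K)}
\to \frac{\RR}{\fa'_{\cS} \Lalg_{\Sigma, \Sigma_f \setminus \cS} + \fa'_{\ol{\cS}} \Lalg_{\Sigma, \Sigma_f \setminus \ol{\cS}}}
\to \frac{\RR}{I^{d-1}\cF} \to 0.
\]
\end{itemize}
\end{thm}

The denominators on the left stand for the images of the natural maps.
Outside the supports of the modules $\RR/I_{\pe}$ and $\RR/J_{\pe}$, both sequences localize to that of \cite[Theorem 1.1]{Kat} (see \S \ref{subsec:recover}).
We do not assume that $X_{\cS}(K)$ is torsion.

One might hope that $\fb = I^{d-1}\cF$ for all $K$.
This is false, as we show in \S \ref{subsec:example}.
When $K' \neq K$, our formula for $\fb$ involves generators of $\Gal(K'/K)$ and is not expressed in terms of $\cF$ alone.

\subsection{The second main theorem}\label{subsec:second}

Now let $d = 1$ and $S_p(E) = \{\pe, \ol{\pe}\}$.
Let $\fc = \cF^{**} \subset \RR$ be the reflexive hull of $\cF$.
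It depends only on the localizations of $\cF$ at height one primes.
We shall see in Lemma \ref{lem:value} that the augmentation map $\varepsilon: \RR \to \Z_p$ is nonzero on $\cF$.
Hence it extends to $\fc^{-1}$ by $\varepsilon(x) = \varepsilon(xf)/\varepsilon(f) \in \Q_p$, where $f \in \cF$ and $\varepsilon(f) \neq 0$.
We define a power $m$ of $p$ by
\[
m \Z_p = [K':K]\, \varepsilon(\fc^{-1}).
\]
We write $E^i(-) = \Ext^i_{\RR}(-, \RR)$, and $(-)_{\fin}$ denotes the maximal finite submodule.

\begin{thm}\label{thm:second}
Let $E$ be imaginary quadratic.
\begin{itemize}
\item[(1)]
The number $m$ is an integer, and there is an exact sequence
\[
0 \to \mu_m \to X(K)_{\fin} \to E^1(\fc)^{\iota}(1) \to 0.
\]
\item[(2)]
If $X(K)$ is pseudo-null, then $\fc = \bigl(\prod_{v \in \Sigma_f \setminus S_p(E)} J_v\bigr)^{**}$, and there is an exact sequence
\[
0 \to \mu_m \to X(K) \to
\frac{\fc}{(\Lalg_{\Sigma, \Sigma_f \setminus \{\pe\}}, \Lalg_{\Sigma, \Sigma_f \setminus \{\ol{\pe}\}})}
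\to E^2(X(K))^{\iota}(1) \to 0.
\]
\end{itemize}
\end{thm}

When $\Sigma_f = S_p(E)$, assertion (2) has $\fc = \RR$ and $m = [K':K]$.
It then gives \cite[Theorem 1.2]{Kat}, which generalizes \cite[Theorem 5.2.1]{BCG+}, together with the order of the finite kernel occurring there.
Assertion (1) yields a criterion for Greenberg's conjecture on the component of the Teichm\"uller character $\omega$.

\begin{cor}\label{cor:fin}
Suppose that $E$ is imaginary quadratic and $p \nmid [K:\tilde{E}]$, and take $\Sigma_f = S_p(E)$.
Let $\theta \in \RR$ generate the characteristic ideal of $X(K)$.
Then $X(K)_{\fin} \simeq \mu_m$ and
\[
m\, \kappa(\theta) \Z_p = [K':K] \Z_p.
\]
In particular, $X(K)^{\omega}$ is pseudo-null if and only if $\# X(K)_{\fin} = [K':K]$.
\end{cor}

\subsection{The idea of the proof}\label{subsec:idea}

\subsubsection{The method of \cite{Kat}}
Each of $X_{\Sigma_f}(K)$ and $D_{\pe}(K)$ is the first cohomology of a perfect complex $C$ in degrees $0, 1, 2$.
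Kataoka maps $\bigwedge^l H^1(C)$ to $\Det^{-1}(C) \simeq \RR$, where $l$ is the rank of $H^1(C)$.
He computes the image wherever $C$ can be shortened to two terms and, in addition, either $H^2(C)$ vanishes or $H^1(C)$ is free.
These conditions are the source of the excluded primes.

\subsubsection{The method of this paper}
We keep Kataoka's map and compute its image for the three-term complexes themselves.
The module $H^2(C)$ is cyclic, so the last differential is a linear form $\beta$, and $\beta$ has a Koszul complex.
For odd $p$, products of Koszul $1$-boundaries admit an exact description (Lemma \ref{lem:koszul}).
This determines the image of $\bigwedge^l H'$, where $H' \subset H^1(C)$ is generated by the $1$-boundaries.
In our situation $H'$ turns out to be $X'_{\Sigma_f}(K)$ or $D'_{\pe}(K)$, which leads to Theorem \ref{thm:first}(2).
The module $D_{\pe}(K)$ needs at most one further generator, and its contribution is the extra term in $\fa_{\pe}$.

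For Theorem \ref{thm:second}(2) we use the diagram of reflexive hulls from \cite{BCG+} and \cite{Kat}, with the ideal $\fc$ in place of a free module.
The integer $m$ is found by comparing a global connecting homomorphism with a local one.

\subsection{Organization of this paper}

The algebraic results are proved in \S \ref{sec:algebra}.
In \S \ref{sec:complexes} we recall the arithmetic complexes, and in \S \ref{sec:ideals} we compute the ideals attached to them.
The two main theorems are proved in \S \ref{sec:first} and \S \ref{sec:second}.

\subsection{Notations}

For a noetherian ring $R$, we write $Q(R)$ for the total ring of fractions.
For a finitely generated $R$-module $N$, we put $E^i(N) = \Ext^i_R(N, R)$, $N^* = E^0(N)$, and $N_{/\tor} = N/N_{\tor}$.
As in \cite{Kat}, the module structure on $E^i(N)$ involves no involution.
The $j$-th Fitting ideal is $\Fitt^j_R(N)$, and $\Fitt_R = \Fitt^0_R$.
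If an ideal $\fa$ contains a non-zero-divisor, we identify $\fa^*$ with $\fa^{-1} = \{x \in Q(R) \mid x\fa \subset R\}$, and $\fa^{**}$ with $(\fa^{-1})^{-1}$.

We write $D^{[a,b]}(R)$ for the category of perfect complexes represented by finitely generated projective modules $P^i$ in degrees $a \leq i \leq b$.
For such a complex $C$, we put $\chi(C) = \sum_i (-1)^{i-1} \rank(P^i)$.

Let $\iota$ and $\dagger$ be the involutions of $\RR$ given by $g \mapsto g^{-1}$ and $g \mapsto \kappa(g) g^{-1}$.
The same symbols denote the corresponding twists of modules.
Thus $N^{\dagger} = N^{\iota}(1)$ and $(\RR/I_v)^{\dagger} \simeq \RR/J_v$.

\section{The algebraic propositions}\label{sec:algebra}

In this section, $R$ is a finite product of reduced noetherian local rings, and $2 \in R^{\times}$.
The ring $Q = Q(R)$ is then a finite product of fields.

\subsection{Preliminaries on determinant maps}

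We call $C \in D^{[0,2]}(R)$ \emph{admissible of rank $l$} if $H^0(C) = 0$, the module $H^2(C)$ is torsion, and $\chi(C)$ is the constant $l$.
Such a complex has a representative
\[
[P^0 \overset{\alpha}{\to} P^1 \overset{\beta}{\to} P^2]
\]
by free modules of ranks $a$, $a + l + c$, and $c$.
We can take $c = 0$ if $H^2(C) = 0$, and $c = 1$ if $H^2(C)$ is cyclic.
We put
\[
M_C = \Coker(\alpha^*) = H^0(\RHom_R(C, R)).
\]
This is a torsion module, because $\alpha$ is injective.

Choose bases of the $P^i$, and let $e_1, \dots, e_a$ be that of $P^0$.
Choose $w_1, \dots, w_c \in Q \otimes P^1$ mapping to the basis of $P^2$.
We define $\Psi_C: \bigwedge^l_R H^1(C) \to Q$ by
\begin{equation}\label{eq:psi}
\Psi_C(z_1 \wedge \dots \wedge z_l) = \det(\alpha(e_1), \dots, \alpha(e_a), z_1, \dots, z_l, w_1, \dots, w_c),
\end{equation}
where the $z_j$ are lifted to $\Ker(\beta)$.
The value is independent of the lifts.
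It is also independent of the $w_j$, since $Q \otimes \Ker(\beta)$ has rank $a + l$.
Over each local factor of $R$, any representative is the direct sum of the minimal one and a split acyclic complex.
Hence a change of representative or bases multiplies $\Psi_C$ by a unit of $R$.
This is the map of \cite[Propositions 2.1 and 2.2]{Kat}, written in a basis of $\Det^{-1}_R(C)$.

For a submodule $H \subset H^1(C)$, let $\cI_C(H) \subset Q$ be the image of $\bigwedge^l_R H$ under $\Psi_C$.
It does not depend on any choice.
The map $Q \otimes \Psi_C$ is bijective, so
\begin{equation}\label{eq:tf}
\Psi_C: \left(\textstyle\bigwedge^l_R H\right)_{/\tor} \overset{\sim}{\to} \cI_C(H)
\qquad \text{if $H^1(C)/H$ is torsion.}
\end{equation}

The following properties are essentially contained in \cite[Propositions 2.1, 5.6, and 5.7]{Kat}.
We include a proof because $\det(h)$ in (3) is allowed to be a zero-divisor.

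\begin{lem}\label{lem:formal}
Let $C$, $C_1$, $C_2$ be admissible of ranks $l$, $l_1$, $l_2$.
\begin{itemize}
\item[(1)]
If $H^2(C) = 0$, then $\cI_C(H^1(C)) = \Fitt_R(M_C)$.
\item[(2)]
For submodules $H_i \subset H^1(C_i)$, we have $\cI_{C_1 \oplus C_2}(H_1 \oplus H_2) = \cI_{C_1}(H_1)\, \cI_{C_2}(H_2)$.
\item[(3)]
Let $C_1 \overset{f}{\to} C \to [R^s \overset{h}{\to} R^s]$ be a triangle, the last complex being in degrees $0, 1$.
Then $l_1 = l$, and $\Psi_C \circ \bigwedge^l H^1(f) = \det(h) \Psi_{C_1}$ up to a unit of $R$.
\end{itemize}
\end{lem}

\begin{proof}
(1) With $c = 0$, the determinants \eqref{eq:psi} generate the ideal of $a \times a$ minors of $\alpha$.

(2) A product of $j$ elements of $H_1$ and $l_1 + l_2 - j$ elements of $H_2$ is torsion unless $j = l_1$.
For $j = l_1$, the matrix in \eqref{eq:psi} is block diagonal after a permutation of the columns.

(3) Let $[P^0 \to P^1 \to P^2]$ represent $C_1$.
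As a mapping cone, $C$ is represented by a complex
\begin{equation}\label{eq:cone}
[P^0 \oplus R^s \to P^1 \oplus R^s \to P^2].
\end{equation}
Here $f$ is the inclusion of a subcomplex, and the quotient has differential $h$.
We use the same $w_j$ for $C_1$ and for $C$.
If the $z_j$ lie in $P^1$, the matrix in \eqref{eq:psi} for $C$ is block triangular after a permutation of the columns.
Its diagonal blocks are $h$ and the matrix for $C_1$.
\end{proof}

\subsection{The key proposition}

Let $P$ be a free $R$-module of finite rank and $\beta: P \to R$ a linear form.
In this subsection $I$ denotes the image of $\beta$.
Let $\partial$ be the Koszul differential on $\bigwedge^{\bullet} P$, that is, the antiderivation extending $\beta$.
Put $B_j = \partial(\bigwedge^{j+1} P)$.
The module $B_1$ is generated by the elements $\beta(y) y' - \beta(y') y$, so
\begin{equation}\label{eq:B1}
I \Ker(\beta) \subset B_1 \subset \Ker(\beta) \cap IP.
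\end{equation}
Products of Koszul $1$-cycles over polynomial rings have been studied by Bruns, Conca, and R\"omer \cite{BCR}.
We need the following statement on boundaries.

\begin{lem}\label{lem:koszul}
For $j \geq 1$, the products of $j$ elements of $B_1$ generate $I^{j-1} B_j$.
\end{lem}

\begin{proof}
By induction it suffices to prove $B_1 \wedge B_j = I B_{j+1}$.
Let $y, y' \in P$ and $\eta \in \bigwedge^{j+1} P$.
The element $u = \partial(y \wedge y')$ is a cycle of degree one, so
\[
u \wedge \partial \eta = -\partial(u \wedge \eta) = \beta(y') \partial(y \wedge \eta) - \beta(y) \partial(y' \wedge \eta).
\]
This shows $B_1 \wedge B_j \subset I B_{j+1}$.
Conversely, fix $\xi \in \bigwedge^j P$ and consider
\[
\phi(x, y, z) = \beta(x) \partial(y \wedge z \wedge \xi) \in I B_{j+1}/(B_1 \wedge B_j).
\]
By the preceding identity, $\phi$ is symmetric in the first two variables.
It is antisymmetric in the last two.
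Therefore
\begin{align*}
\phi(x,y,z) &= \phi(y,x,z) = -\phi(y,z,x) = -\phi(z,y,x)\\
&= \phi(z,x,y) = \phi(x,z,y) = -\phi(x,y,z).
\end{align*}
Since $2$ is a unit, $\phi = 0$.
As $\xi$ varies, the values of $\phi$ generate the quotient, so the quotient is zero.
\end{proof}

Let $C = [P^0 \overset{\alpha}{\to} P \overset{\beta}{\to} R]$ be admissible of rank $l \geq 1$.
Put $Y = \Coker(\alpha)$, so that we have
\begin{equation}\label{eq:Y}
0 \to H^1(C) \to Y \to I \to 0, \qquad E^1(Y) = M_C.
\end{equation}
Let $H'(C)$ be the image of $B_1$ in $H^1(C)$.

\begin{prop}\label{prop:key}
In this situation the following hold.
\begin{itemize}
\item[(1)]
$\cI_C(H'(C)) = I^{l-1} \Fitt_R(M_C)$.
\item[(2)]
Suppose that $z_1, \dots, z_s$ generate $H^1(C)$ modulo $H'(C)$.
For $A \subset \{1, \dots, s\}$, put $Y_A = Y/\sum_{j \in A} R z_j$ and $z_A = \bigwedge_{j \in A} z_j$.
Then
\[
\cI_C(H^1(C)) = \sum_{\#A < l} I^{l-1-\#A} \Fitt_R^{l+1-\#A}(Y_A) + \sum_{\#A = l} R\, \Psi_C(z_A).
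\]
\item[(3)]
$I \cdot \cI_C(H^1(C)) \subset R$.
\end{itemize}
\end{prop}

\begin{proof}
Identify $\bigwedge^{a+l+1} P$ with $R$, and take $w \in Q \otimes P$ with $\beta(w) = 1$.
Let $\#A = k < l$.
After lifting the $z_j$ to $\Ker(\beta)$, put
\[
\rho = \alpha(e_1) \wedge \dots \wedge \alpha(e_a) \wedge z_A.
\]
Then $\partial \rho = 0$.
For $u_1, \dots, u_{l-k} \in B_1$ we have
\[
\Psi_C(z_A \wedge u_1 \wedge \dots \wedge u_{l-k}) = \rho \wedge u_1 \wedge \dots \wedge u_{l-k} \wedge w.
\]
By Lemma \ref{lem:koszul}, these values generate $I^{l-k-1}(\rho \wedge B_{l-k} \wedge w)$.

Let $\eta \in \bigwedge^{l-k+1} P$.
The product $\rho \wedge \eta \wedge w$ has degree $a + l + 2$, so it vanishes.
Applying $\partial$ to it gives
\[
\rho \wedge \partial\eta \wedge w = \pm \rho \wedge \eta.
\]
The elements $\rho \wedge \eta$ generate the ideal of maximal minors of the matrix with the $a + k$ columns $\alpha(e_1), \dots, \alpha(e_a)$ and $z_j$ ($j \in A$).
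This ideal is $\Fitt_R^{l+1-k}(Y_A)$, and for $A = \emptyset$ it is also $\Fitt_R(M_C)$.
This proves (1), and summing over $A$ proves (2).

For $y \in P$ we have $y - \beta(y) w \in Q \otimes \Ker(\beta)$.
Hence multiplying \eqref{eq:psi} by $\beta(y)$ amounts to replacing $w$ by $y$, which proves (3).
\end{proof}

\subsection{The case of augmentation ideals}

Let $R = \Z_p[[G]]$, where $G$ is the product of $\Z_p^r$ ($r \geq 1$) and a finite abelian group.
Let $I$ be the augmentation ideal.
Write $G$ as a product of procyclic groups with generators $g_j$, each of which is finite (possibly trivial) or isomorphic to $\Z_p$.
The \emph{standard form} is the linear form on a free module with basis $(x_j)$ given by $\beta(x_j) = g_j - 1$.
For $g_j$ of finite order, let $N_j$ be the norm element of $\langle g_j \rangle$.
The completed tensor product of the usual resolutions of $\Z_p$ over the procyclic factors shows that
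\begin{equation}\label{eq:syz}
\Ker(\beta) = B_1 + \sum_{g_j \text{ of finite order}} R N_j x_j.
\end{equation}

\begin{lem}\label{lem:comm}
Let $C = [P^0 \overset{\alpha}{\to} P \overset{\beta}{\to} R]$ be admissible with $\Image(\beta) = I$.
Then $H'(C)$ is the kernel of $H^1(C) \to H^1(\Z_p \otimesL_R C)$.
\end{lem}

\begin{proof}
The kernel is the image of $\Ker(\beta) \cap IP$, so it is enough to show $\Ker(\beta) \cap IP = B_1$.
We first recall a standard identification (cf.~\cite{SV}).
The surjection $IP = I \otimes P \to \Sym^2_R(I)$ induced by $\beta$ has kernel $I\Ker(\beta) + B_1 = B_1$.
Hence
\[
(\Ker(\beta) \cap IP)/B_1 \simeq \Ker(\Sym^2_R(I) \to I^2).
\]
The right hand side does not depend on $\beta$, so we may assume that $\beta$ is the standard form.
If $\sum_j c_j N_j x_j \in IP$, then every $c_j$ lies in $I$, because $N_j$ has nonzero augmentation.
The sum then lies in $I \Ker(\beta)$.
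Now the claim follows from \eqref{eq:B1} and \eqref{eq:syz}.
\end{proof}

\subsection{Reflexive hulls}

We keep $R = \Z_p[[G]]$.
If $\Lambda$ is the Iwasawa algebra of an open subgroup isomorphic to $\Z_p^r$, then $E^i(-) \simeq \Ext^i_{\Lambda}(-, \Lambda)$.
The next lemma is the algebraic content of \cite[Proposition 5.11]{Kat} and \cite[Proposition 2.7]{BCG+b}.

\begin{lem}\label{lem:hull}
For admissible $C$ there is an exact sequence, functorial in $C$,
\[
0 \to E^1(M_C) \to H^1(C) \to H^1(C)^{**} \to E^2(M_C) \to H^2(C).
\]
\end{lem}

\begin{proof}
The complex $\RHom_R(C, R)$ has cohomology $M_C$ in degree $0$, a module $U$ in degree $-1$, and no other.
Dualizing its truncation triangle gives a triangle
\[
\RHom_R(M_C, R) \to C \to \RHom_R(U, R)[-1].
\]
This yields the sequence with $U^*$ as the middle term.
The module $U^*$ is reflexive, $E^1(M_C)$ is torsion, and $E^2(M_C)$ is pseudo-null.
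Hence $U^*$ is the reflexive hull of $H^1(C)$.
\end{proof}

\section{Review of arithmetic complexes}\label{sec:complexes}

We return to the notation of \S \ref{subsec:first}.
Put $\deg(v) = 0$ for $v \nmid p$, and $\deg(S) = \sum_{v \in S} \deg(v)$.
Following \cite[\S 3]{Kat}, we put $C^{\loc}_v = \RG_{\Iw}(K_v, \Z_p(1))$, where $K_v = K \otimes_E E_v$, and $C^{\loc}_S = \bigoplus_{v \in S} C^{\loc}_v$.
For $S \subset \Sigma_f$, the complex $C_{\Sigma, S}$ is defined by the triangle
\[
C_{\Sigma, S} \to \RG_{\Iw}(K_{\Sigma}/K, \Z_p(1)) \to C^{\loc}_S.
\]
Thus for $\TT \subset S$ we have a triangle
\begin{equation}\label{eq:triangle}
C^{\loc}_{\TT} \to C_{\Sigma, S}[1] \to C_{\Sigma, S \setminus \TT}[1].
\end{equation}

The facts below come from local and global duality \cite{Nek}, the Euler characteristic formulas, and the weak Leopoldt theorem for the cyclotomic tower.
We quote them from \cite[\S 3 and Lemma 4.3]{Kat}; for the compatibility in (4), see the proof of \cite[Proposition 2.1]{BCG+b}.
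None of them uses \cite[Assumption 4.1]{Kat}.

\begin{prop}\label{prop:facts}
Let $v \in \Sigma_f$ and $S \subset \Sigma_f$.
\begin{itemize}
\item[(1)]
$C^{\loc}_v \simeq \RG(K_v, \Q_p/\Z_p)^{\vee}[-2]$ is admissible of rank $\deg(v)$, with $H^1 = D_v(K)$ and $H^2 = \RR/I_v$.
Here $(-)^{\vee}$ is the Pontryagin dual.
\item[(2)]
$C_{\Sigma, \Sigma_f}[1] \simeq \RG(K_{\Sigma}/K, \Q_p/\Z_p)^{\vee}[-2]$ is admissible of rank $d$, with $H^1 = X_{\Sigma_f}(K)$ and $H^2 = \Z_p$.
The map $C^{\loc}_v \to C_{\Sigma, \Sigma_f}[1]$ is the Pontryagin dual of restriction.
\item[(3)]
We have $\chi(C_{\Sigma, S}) = d - \deg(S)$, and $C_{\Sigma, S} \in D^{[1,2]}(\RR)$ if $\emptyset \neq S \neq \Sigma_f$.
For $S \neq \Sigma_f$, we have $H^3(C_{\Sigma, S}) = 0$ and an exact sequence
\begin{equation}\label{eq:H2}
0 \to X_S(K) \to H^2(C_{\Sigma, S}) \to \bigoplus_{v \in \Sigma_f \setminus S} \RR/I_v \to \Z_p \to 0.
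\end{equation}
\item[(4)]
There are isomorphisms
\[
\RHom_{\RR}(C^{\loc}_v, \RR) \simeq (C^{\loc}_v)^{\dagger}[2],
\qquad
\RHom_{\RR}(C_{\Sigma, S}[1], \RR) \simeq C_{\Sigma, \Sigma_f \setminus S}^{\dagger}[2].
\]
Under them, $C^{\loc}_v \to C_{\Sigma, \Sigma_f}[1]$ is dual to the localization map $C_{\Sigma, \emptyset} \to C^{\loc}_v$.
\end{itemize}
\end{prop}

By (4), whenever the complexes are admissible we have
\begin{equation}\label{eq:MC}
M_{C^{\loc}_v} \simeq \RR/J_v, \qquad M_{C_{\Sigma, S}[1]} \simeq H^2(C_{\Sigma, \Sigma_f \setminus S})^{\dagger}.
\end{equation}
For $S = \Sigma_f$ the latter module is $H^2_{\Iw}(K_{\Sigma}/K, \Z_p)^{\iota}$.
In particular, $\cF$ contains a non-zero-divisor.

Let $A_{\Sigma}$ and $A_v$ be the maximal abelian pro-$p$ quotients of $\Gal(K_{\Sigma}/E)$ and $\Gal(\ol{E_v}/E_v)$.
By our condition on $\Sigma$, the group $A_{\Sigma}$ is the Galois group of the maximal abelian pro-$p$ extension of $E$ unramified outside $\Sigma$.
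It is therefore the pro-$p$ part of $\Gal(K'/E)$.
By Hochschild--Serre descent, applying $\Z_p \otimesL_{\RR} (-)$ to the complexes in (1) and (2) replaces $K$ by $E$.
Hence for $S \neq \Sigma_f$, triangle \eqref{eq:triangle} gives an exact sequence
\begin{equation}\label{eq:descent}
\bigoplus_{v \in \Sigma_f \setminus S} A_v \to A_{\Sigma} \to \Z_p \otimes_{\RR} H^2(C_{\Sigma, S})
\to \bigoplus_{v \in \Sigma_f \setminus S} \Z_p \to \Z_p \to 0.
\end{equation}
We will also use that $\cG_{\pe}$ has $\Z_p$-rank $\deg(\pe) + 1$ for $\pe \in S_p(E)$ \cite[Lemma 3.1(i)]{BCG+b}.

\begin{defn}\label{defn:L}
Let $S \subset \Sigma_f$ satisfy $\deg(S) = d$.
By Proposition \ref{prop:facts}(3), we can write $C_{\Sigma, S} \simeq [\RR^s \overset{h}{\to} \RR^s]$ in degrees $1, 2$.
We put $\Lalg_{\Sigma, S} = \det(h)$.
It generates $\Fitt_{\RR}(H^2(C_{\Sigma, S}))$ and is defined up to a unit.
\end{defn}

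By \eqref{eq:H2}, this element is a non-zero-divisor exactly when $X_S(K)$ is torsion.
It agrees with \cite[Definition 4.5]{Kat} whenever the latter applies.

\section{The local and global ideals}\label{sec:ideals}

\begin{prop}\label{prop:local}
For $\pe \in S_p(E)$, we have
\[
\cI_{C^{\loc}_{\pe}}(D'_{\pe}(K)) = \fa'_{\pe}, \qquad \cI_{C^{\loc}_{\pe}}(D_{\pe}(K)) = \fa_{\pe}.
\]
\end{prop}

\begin{proof}
Put $n = \deg(\pe)$.
The complex $C^{\loc}_{\pe}$ is the base change of the Iwasawa cohomology complex $C$ of the local extension $K_w/E_{\pe}$, along the faithfully flat map $\Z_p[[\cG_{\pe}]] \to \RR$.
Flat base change preserves images and finite intersections of ideals, so we may work over $R = \Z_p[[\cG_{\pe}]]$.
In this proof we write $D$, $D'$, $I$, $J$ for the objects over $R$ that induce $D_{\pe}(K)$, $D'_{\pe}(K)$, $I_{\pe}$, $J_{\pe}$.
Thus $C$ is admissible of rank $n$, with $H^1(C) = D$, $H^2(C) = R/I$, and $M_C = R/J$.

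The map $H^1(C) \to H^1(\Z_p \otimesL_R C)$ is the natural map $D \to A_{\pe}$.
Hence $D' = H'(C)$ by Lemma \ref{lem:comm}, and the first formula is Proposition \ref{prop:key}(1).

Let $G$ be the pro-$p$ part of $\cG_{\pe}$.
By local class field theory, $A_{\pe} \simeq \mu_{p^{\infty}}(E_{\pe}) \times \Z_p^{n+1}$.
As $G$ has rank $n + 1$, the kernel of $A_{\pe} \to G$ lies in $\mu_{p^{\infty}}(E_{\pe})$.
This kernel is $D/D'$.
So if $\mu_p \not\subset E_{\pe}$, then $D = D'$ and we are done.

Suppose $\mu_p \subset E_{\pe}$.
Then $n \geq 2$, and $\kappa$ is trivial on the prime-to-$p$ part of $\cG_{\pe}$.
On the factors of $R$ belonging to nontrivial characters of that part, we have $I = J = (1)$ and $D = D'$, so the second formula holds there.
We may therefore replace $R$ by the local ring $\Z_p[[G]]$.

Write $G = \langle g_0 \rangle \times \Z_p^{n+1}$, where the order $t$ of $g_0$ is the $p$-part of $t_{\pe}$.
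Let $g_1, \dots, g_{n+1}$ generate the second factor.
Both $H^2(C)$ and $M_C$ are nonzero and cyclic, so the minimal representative of $C$ has the form
\[
[R \overset{\alpha}{\to} R^{n+2} \overset{\beta}{\to} R].
\]
Over a local ring, two surjections from the same finite free module onto $I$ differ by an automorphism.
So we can choose a basis $x_0, \dots, x_{n+1}$ with $\beta(x_j) = g_j - 1$.
Write $\alpha(1) = \sum_j \alpha_j x_j$, and put $J_0 = (\alpha_1, \dots, \alpha_{n+1})$.
Since $M_C = R/J$, we have $J = J_0 + (\alpha_0)$.

By \eqref{eq:syz}, the module $D$ is generated by $D'$ and $z = N_0 x_0$.
The $2 \times 2$ minors of the matrix with columns $\alpha(1)$ and $z$ generate $N_0 J_0$.
Since $n \geq 2$, Proposition \ref{prop:key}(2) gives
\begin{equation}\label{eq:local}
\cI_C(D) = I^{n-1} J + N_0 I^{n-2} J_0.
\end{equation}

We claim that $I \cap J = J_0 + IJ$.
As $\alpha(1) \in \Ker(\beta) = B_1 + Rz$, we have $J_0 \subset I$, which gives one inclusion.
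Since $J \not\subset I$, it also follows that $\alpha_0 \notin I$.
Suppose $b + c\alpha_0 \in I$ with $b \in J_0$ and $c \in R$.
Then $c \in I$, because $I$ is prime.
This gives the other inclusion.

By the claim, we may replace $J_0$ by $I \cap J$ in \eqref{eq:local}.
Since $N_0 \equiv t \pmod{I}$, we may then replace $N_0$ by $t$.
The result is the definition of $\fa_{\pe}$.
\end{proof}

Now let $C = C_{\Sigma, \Sigma_f}[1]$, and define
\[
\fb = \cI_C(X_{\Sigma_f}(K)).
\]
Choose a representative $[P^0 \to P \to \RR]$ of $C$.
Let $Y$ be the extension of $I$ by $X_{\Sigma_f}(K)$ in \eqref{eq:Y}; compare the module $Y$ of \cite[Chapter V, \S 6]{NSW}.
Take $z_1, \dots, z_s \in X_{\Sigma_f}(K)$ whose images generate $\Gal(K'/K)$.
We define $Y_A$ and $z_A$ as in Proposition \ref{prop:key}.

\begin{prop}\label{prop:global}
We have $\cI_C(X'_{\Sigma_f}(K)) = I^{d-1}\cF$ and
\begin{equation}\label{eq:b}
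\fb = I^{d-1}\cF + \sum_{0 < \#A < d} I^{d-1-\#A} \Fitt_{\RR}^{d+1-\#A}(Y_A) + \sum_{\#A = d} \RR\, \Psi_C(z_A).
\end{equation}
Moreover, $\fb \subset \RR$, and $\fb/I^{d-1}\cF$ is a finite module annihilated by $I^d$ and by $[K':K]^d$.
\end{prop}

\begin{proof}
The map $H^1(C) \to H^1(\Z_p \otimesL_{\RR} C)$ is the natural map $X_{\Sigma_f}(K) \to A_{\Sigma}$, and its kernel is $X'_{\Sigma_f}(K)$.
So the two formulas follow from Lemma \ref{lem:comm}, Proposition \ref{prop:key}, and \eqref{eq:MC}.
Since $\RR/I$ is pseudo-null, we have $I^{-1} = \RR$, and Proposition \ref{prop:key}(3) gives $\fb \subset \RR$.
Finally, both $I$ and $[K':K]$ multiply $X_{\Sigma_f}(K)$ into $X'_{\Sigma_f}(K)$.
The last assertion follows by multilinearity.
\end{proof}

\section{The first main theorem}\label{sec:first}

\subsection{The general statement and its proof}

Let $S \subset \Sigma_f$ be a subset with $l = \deg(S) - d \geq 1$.
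Let $\TT_1, \dots, \TT_n \subset S \cap S_p(E)$ be subsets with $\deg(\TT_i) = l$.
We put $H_S = H^2(C_{\Sigma, S})$ and
\[
\cF_S = \Fitt_{\RR}(H^2(C_{\Sigma, \Sigma_f \setminus S})^{\iota}(1)).
\]
Further, we define
\[
(H'_S,\ \fb_S,\ \fb'_S) =
\begin{cases}
(H_S,\ \cF_S,\ \cF_S) & (S \neq \Sigma_f)\\
(X'_{\Sigma_f}(K),\ \fb,\ I^{d-1}\cF) & (S = \Sigma_f).
\end{cases}
\]

\begin{thm}\label{thm:general}
Suppose that $H^1(C_{\Sigma, S}) = 0$.
This holds if $S \supset S_p(E)$, or if $X_{S \setminus \TT_i}(K)$ is torsion for at least one $i$.
Then there are exact sequences of $\RR$-modules
\[
0 \to \frac{\left(\bigwedge_{\RR}^l H_S\right)_{/\tor}}{\sum_{i=1}^n \bigwedge_{\RR}^l D_{\TT_i}(K)}
\to \frac{\RR}{\sum_{i=1}^n \fa_{\TT_i} \Lalg_{\Sigma, S \setminus \TT_i}} \to \frac{\RR}{\fb_S} \to 0
\]
and
\[
0 \to \frac{\left(\bigwedge_{\RR}^l H'_S\right)_{/\tor}}{\sum_{i=1}^n \bigwedge_{\RR}^l D'_{\TT_i}(K)}
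\to \frac{\RR}{\sum_{i=1}^n \fa'_{\TT_i} \Lalg_{\Sigma, S \setminus \TT_i}} \to \frac{\RR}{\fb'_S} \to 0.
\]
\end{thm}

\begin{proof}
We first check the two sufficient conditions.
For $S = \Sigma_f$ the vanishing is part of Proposition \ref{prop:facts}(2), so let $S \neq \Sigma_f$.
Then $H^1(C_{\Sigma, S})$ is torsion-free, since $C_{\Sigma, S} \in D^{[1,2]}(\RR)$.
By \eqref{eq:triangle} it embeds into $D_{\Sigma_f \setminus S}(K)$, which is torsion if $S \supset S_p(E)$.
It also embeds into $H^1(C_{\Sigma, S \setminus \TT_i})$, which is zero if $\Lalg_{\Sigma, S \setminus \TT_i}$ is a non-zero-divisor.

Now $C = C_{\Sigma, S}[1]$ is admissible of rank $l$.
By \eqref{eq:tf}, the map $\Psi_C$ induces isomorphisms
\[
\left(\textstyle\bigwedge_{\RR}^l H_S\right)_{/\tor} \simeq \fb_S,
\qquad
\left(\textstyle\bigwedge_{\RR}^l H'_S\right)_{/\tor} \simeq \fb'_S.
\]
Here the images are given by Lemma \ref{lem:formal}(1) and \eqref{eq:MC} if $S \neq \Sigma_f$, and by Proposition \ref{prop:global} if $S = \Sigma_f$.
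It is clear from the definitions that $D'_{\TT_i}(K)$ maps into $H'_S$.

We apply Lemma \ref{lem:formal}(3) to \eqref{eq:triangle}, and then use Lemma \ref{lem:formal}(2) and Proposition \ref{prop:local}.
We find that the image of $\bigwedge_{\RR}^l D_{\TT_i}(K)$ in $\fb_S$ is
\[
\Lalg_{\Sigma, S \setminus \TT_i} \prod_{\pe \in \TT_i} \cI_{C^{\loc}_{\pe}}(D_{\pe}(K)) = \fa_{\TT_i} \Lalg_{\Sigma, S \setminus \TT_i}.
\]
Hence the first term of the first sequence is isomorphic to $\fb_S/\sum_i \fa_{\TT_i} \Lalg_{\Sigma, S \setminus \TT_i}$, which proves that sequence.
In the same way, the image of $\bigwedge_{\RR}^l D'_{\TT_i}(K)$ in $\fb'_S$ is $\fa'_{\TT_i} \Lalg_{\Sigma, S \setminus \TT_i}$, which proves the second.
\end{proof}

Theorem \ref{thm:first} is the case $S = \Sigma_f$, $\TT_1 = \cS$, $\TT_2 = \ol{\cS}$, combined with Proposition \ref{prop:global}.

\subsection{Recovering the earlier results}\label{subsec:recover}

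In \cite[Theorem 5.3]{Kat} one starts from CM-types $\cS_1, \dots, \cS_n$ with union $\mathcal{U}$, and a set $S_p(E) \subset \mathcal{V} \subset \Sigma_f$.
This corresponds to $S = \mathcal{U} \cup (\mathcal{V} \setminus S_p(E))$ and $\TT_i = \mathcal{U} \setminus \cS_i$.
That theorem localizes at a prime $\qu$ of a regular subring of $\RR$.
By \cite[Corollary 5.5]{Kat}, its condition on $\qu$ says that for each $\pe \in \bigcup_i \TT_i$,
\[
(\RR/J_{\pe})_{\qu} = 0, \qquad \text{and either } (\RR/I_{\pe})_{\qu} = 0 \text{ or } \deg(\pe) = 1.
\]
This is equivalent to $(\fa_{\pe})_{\qu} = \RR_{\qu}$.
So the primes excluded there are precisely those at which one of our local factors is nontrivial.

At the remaining primes, Theorem \ref{thm:general} gives Kataoka's sequence, provided that $(\Z_p)_{\qu} = 0$ when $S = \Sigma_f$.
This proviso is automatic in \cite[Theorem 1.1]{Kat}, and it is a hypothesis of \cite[Proposition 5.8(1)]{Kat}, on which \cite[Theorem 5.3]{Kat} rests.
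It does matter: for $d \geq 2$, we have $\fb_I = I^{d-1}\cF_I \neq \cF_I$ by Nakayama's lemma.
The Chern class formula \cite[Theorem 5.6]{BCG+b} follows in turn, as shown in \cite[\S 5.3]{Kat}.

\subsection{An example}\label{subsec:example}

We show that the finite module $\fb/I^{d-1}\cF$ can be nonzero.

\begin{prop}
Let $p = 5$ and $E = \Q(\sqrt{-1})$.
Let $K$ be the compositum of $\tilde{E}(\mu_5)$ with the quintic subfield of $\Q(\mu_{41})$, and let $\Sigma_f$ consist of the primes above $5$ and $41$.
Then $\fb/\cF$ has order $5$.
\end{prop}

\begin{proof}
Let $v, \ol{v}$ be the primes generated by $5 \pm 4\sqrt{-1}$.
By class field theory, $A_{\Sigma}$ is the pro-$5$ part of $(\Z_5^{\times})^2 \times (\mathbb{F}_{41}^{\times})^2$.
Its torsion subgroup is the product of the inertia groups at $v$ and $\ol{v}$, each of order $5$.
Each of these injects into $\cG$.
Hence $K'/K$ is unramified at $v$ and $\ol{v}$, and it has degree $5$.

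The images of $5 \pm 4\sqrt{-1}$ in $((\Z/25\Z)^{\times})^2$ are $(2^3, 2)$ and $(2, 2^3)$.
Since $2$ is a primitive root modulo $25$ and $5 \nmid 3^2 - 1$, the two Frobenius elements generate $\Gal(\tilde{E}/E)$.
So $A_v \oplus A_{\ol{v}} \to A_{\Sigma}$ is surjective, and \eqref{eq:descent} gives
\[
\Z_p \otimes_{\RR} H^2(C_{\Sigma, S_p(E)}) \simeq \Z_p.
\]
Therefore the component of $H^2(C_{\Sigma, S_p(E)})$ at the maximal ideal $(p, I)$ is cyclic.
It is generically free of rank one, since $C_{\Sigma, S_p(E)}[1]$ is admissible of rank one.
Hence it is free.
By \eqref{eq:H2}, the same component of $X_{S_p(E)}(K)$ is torsion-free.

The map $X_{\Sigma_f}(K) \to \Gal(K'/K)$ factors through that component, so $X_{\Sigma_f}(K)_{\tor}$ lies in $X'_{\Sigma_f}(K)$.
Since $d = 1$, Proposition \ref{prop:global} now gives $\fb/\cF \simeq \Gal(K'/K)$.
\end{proof}

\section{The second main theorem}\label{sec:second}

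In this section $d = 1$.
Write $S_p(E) = \{\pe_1, \pe_2\}$ and $\Sigma_0 = \Sigma_f \setminus S_p(E)$.
We abbreviate
\[
\fX = X_{\Sigma_f}(K), \qquad M = H^2(C_{\Sigma, \emptyset})^{\dagger}, \qquad \LL_i = \Lalg_{\Sigma, \Sigma_f \setminus \{\pe_i\}},
\]
and we write $\cG_i$, $D_i$, $I_i$, $J_i$ for the objects attached to $\pe_i$.
The subgroup $\cG_i$ is open in $\cG$.
We have $I_i + J_i = \RR$, because $\mu_p \not\subset \Q_p$.
Twisting \eqref{eq:H2} gives
\begin{equation}\label{eq:M}
0 \to X(K)^{\dagger} \to M \to \bigoplus_{v \in \Sigma_f} \RR/J_v \to \Z_p(1) \to 0.
\end{equation}

Fix $\Lambda \simeq \Z_p[[T_1, T_2]] \subset \RR$ attached to an open subgroup of $\cG$.
We use two standard facts about a finitely generated $\RR$-module $N$, which follow from duality over $\Lambda$ (cf.~\cite[Chapter V, \S 4]{NSW}).
\begin{itemize}
\item
If $N$ has codimension at least $j$, then $E^i(N) = 0$ for $i < j$, and $E^j(N)$ has no nonzero submodule of codimension greater than $j$.
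\item
If $N$ is free of finite rank over $\Z_p$, then $E^i(N) = 0$ for $i \neq 2$, and $E^2(N) \simeq \Hom_{\Z_p}(N, \Z_p)$ functorially.
\end{itemize}

Let $\Psi$ and $\Psi_i$ be the determinant maps of $C_{\Sigma, \Sigma_f}[1]$ and $C^{\loc}_{\pe_i}$.
By Lemma \ref{lem:hull} and $E^1(\RR/J_i) = 0$, the module $D_i$ is torsion-free.
So the results of \S \ref{sec:ideals} give isomorphisms
\[
\Psi_i: D_i \overset{\sim}{\to} J_i, \qquad \Psi: \fX_{/\tor} \overset{\sim}{\to} \fb.
\]
By Lemma \ref{lem:formal}(3), we can normalize $\LL_i$ so that $\Psi$ restricts to $\LL_i \Psi_i$ on $D_i$.
The modules $\RR/J_i$ and $\fb/\cF$ are pseudo-null, so
\begin{equation}\label{eq:duals}
D_i^* = \RR \Psi_i, \qquad D_i^{**} \simeq \RR, \qquad \fX^* = \fc^{-1} \Psi, \qquad \fX^{**} \simeq \fc.
\end{equation}

\begin{lem}\label{lem:value}
We have $\varepsilon(\LL_1) \Z_p = [K':K][\cG : \cG_1] \Z_p$.
Moreover, $\varepsilon(\cF) \neq 0$, so the localization $M_I$ is zero.
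\end{lem}

\begin{proof}
By \eqref{eq:descent}, the element $\varepsilon(\LL_1)$ generates the Fitting ideal over $\Z_p$ of the cokernel of $A_{\pe_1} \to A_{\Sigma}$.
The group $A_{\pe_1} \simeq \Z_p^2$ maps isomorphically onto the pro-$p$ part of $\cG_1$.
The group $A_{\Sigma}$ maps onto the pro-$p$ part of $\cG$ with kernel $\Gal(K'/K)$.
This gives the formula.
For the last assertion, note that $J_1 \LL_1 \subset \cF$ by Theorem \ref{thm:first}(2), that $\varepsilon(J_1) \neq 0$, and that $\cF$ annihilates $M$.
\end{proof}

\begin{prop}\label{prop:m}
The number $m$ is an integer, and there is an exact sequence
\[
0 \to \Z/m\Z \to M \to E^1(\fX) \to 0.
\]
\end{prop}

\begin{proof}
Represent $C^{\loc}_{\pe_1}$ with last term $\RR$, and represent $C_{\Sigma, \Sigma_f}[1]$ as in \eqref{eq:cone}.
Then \eqref{eq:Y} gives a commutative diagram with exact rows
\[
\xymatrix{
0 \ar[r] & D_1 \ar[r] \ar[d] & Y_1 \ar[r] \ar[d] & I_1 \ar[r] \ar[d] & 0\\
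0 \ar[r] & \fX \ar[r] & Y \ar[r] & I \ar[r] & 0,
}
\]
whose right vertical arrow is the inclusion.
We have $E^1(I) = E^2(\Z_p)$, $E^1(I_1) = E^2(\RR/I_1)$, and $E^2(I) = E^3(\Z_p) = 0$.
So dualizing yields a commutative diagram with exact rows
\[
\xymatrix{
\fX^* \ar[r]^-{\delta} \ar[d] & E^2(\Z_p) \ar[r] \ar[d]^{\nu} & M \ar[r] \ar[d] & E^1(\fX) \ar[r] & 0\\
D_1^* \ar[r]^-{\delta_1} & E^2(\RR/I_1) \ar[r] & \RR/J_1.
}
\]

Since $I_1 + J_1 = \RR$, the map $\delta_1$ is surjective.
Thus $\delta_1(\Psi_1)$ generates
\[
E^2(\RR/I_1) \simeq \Hom_{\Z_p}(\Z_p[\cG/\cG_1], \Z_p) \simeq \Z_p[\cG/\cG_1].
\]
Identify $E^2(\Z_p)$ with $\Z_p$.
The map $\nu$ is dual to the augmentation, so it sends $1$ to the norm element of $\cG/\cG_1$.
We now take augmentations in the equality $\nu(\delta(\Psi)) = \LL_1 \delta_1(\Psi_1)$ and obtain
\[
[\cG : \cG_1]\, \delta(\Psi) \Z_p = \varepsilon(\LL_1) \Z_p.
\]
By Lemma \ref{lem:value}, this means $\delta(\Psi) \Z_p = [K':K] \Z_p$.

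For $x \in \fc^{-1}$ we have $\delta(x\Psi) = \varepsilon(x) \delta(\Psi)$, as one sees after multiplying by some $f \in \cF$ with $\varepsilon(f) \neq 0$.
By \eqref{eq:duals}, the image of $\delta$ is therefore $m\Z_p$.
The upper row now gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}(1)]
Since $\fX_{/\tor} \simeq \fb$ and $\fc/\fb$ is pseudo-null, we have exact sequences
\[
0 \to E^1(\fb) \to E^1(\fX) \to E^1(\fX_{\tor}),
\qquad
0 \to E^1(\fc) \to E^1(\fb) \to E^2(\fc/\fb).
\]
The last term of each has no nonzero finite submodule.
The $\Lambda$-module $\fc$ is reflexive, hence free at all primes of height at most two, so $E^1(\fc)$ is finite.
It follows that $E^1(\fX)_{\fin} = E^1(\fc)$.

The modules $\RR/J_v$ have no $p$-torsion, so \eqref{eq:M} gives $M_{\fin} = X(K)_{\fin}^{\dagger}$.
Proposition \ref{prop:m} therefore induces an exact sequence
\[
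0 \to \Z/m\Z \to X(K)_{\fin}^{\dagger} \to E^1(\fc) \to 0.
\]
Applying $\dagger$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fin}]
Here $\RR$ is a product of regular local rings, so $\fc$ is the characteristic ideal of $M$.
By \eqref{eq:M} it is generated by $\theta^{\dagger}$.
Hence $E^1(\fc) = 0$ and $\varepsilon(\fc^{-1}) = \kappa(\theta)^{-1}\Z_p$, and the first assertion follows from Theorem \ref{thm:second}(1).
The map $\kappa$ factors through the local ring $\RR^{\omega}$.
So $\kappa(\theta)$ is a unit if and only if the $\omega$-component of $\theta$ is a unit, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}(2)]
Let $W$ be the kernel of the surjection $\RR/J_1 \oplus \RR/J_2 \to \Z_p(1)$.
From \eqref{eq:M} we obtain a module $M_0$ and exact sequences
\[
0 \to M_0 \to M \to \bigoplus_{v \in \Sigma_0} \RR/J_v \to 0,
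\qquad
0 \to X(K)^{\dagger} \to M_0 \to W \to 0.
\]
By hypothesis $M_0$ is pseudo-null.
Hence $\cF$ and $\prod_{v \in \Sigma_0} J_v$ agree at every height one prime, and the description of $\fc$ follows.

For $v \in \Sigma_0$ the group $\cG_v$ has $\Z_p$-rank one.
So $\RR/J_v$ is Cohen--Macaulay of codimension one, and $E^i(\RR/J_v) = 0$ for $i \neq 1$.
The first sequence therefore gives
\[
\bigoplus_{v \in \Sigma_0} E^1(\RR/J_v) \simeq E^1(M), \qquad E^2(M) \simeq E^2(M_0).
\]
By Lemma \ref{lem:hull} and Proposition \ref{prop:facts}(4), the former isomorphism says that the torsion module $D_{\Sigma_0}(K)$ maps onto $\fX_{\tor}$.
Thus $\fX_{/\tor} = X_{S_p(E)}(K)$.
We combine the latter isomorphism with the second sequence and the definition of $W$.
Since $W$ is free of finite rank over $\Z_p$ and $E^1(X(K)) = 0$, we get an exact sequence
\begin{equation}\label{eq:f3}
0 \to \Z_p(1) \to E^2(\RR/J_1) \oplus E^2(\RR/J_2) \overset{f_3}{\to} E^2(M) \to E^2(X(K))^{\dagger} \to 0.
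\end{equation}

Next, Lemma \ref{lem:hull} and \eqref{eq:duals} give a commutative diagram with exact rows
\[
\xymatrix{
0 \ar[r] & D_1 \oplus D_2 \ar[r] \ar[d]_{f_1} & \RR^2 \ar[r] \ar[d]_{(\LL_1, \LL_2)}
& E^2(\RR/J_1) \oplus E^2(\RR/J_2) \ar[r] \ar[d]_{f_3} & 0\\
0 \ar[r] & X_{S_p(E)}(K) \ar[r] & \fc \ar[r] & E^2(M) \ar[r] & 0.
}
\]
For the exactness on the right, note that $E^2(\RR/J_i) \to \RR/I_i$ is zero because $I_i + J_i = \RR$, and that $E^2(M) \to \Z_p$ is zero because $M_I = 0$.
The cokernel of $f_1$ is $X(K)$.
Putting $\fl = (\LL_1, \LL_2)$, we deduce from \eqref{eq:f3} and the snake lemma an exact sequence
\[
\Z_p(1) \to X(K) \to \fc/\fl \to E^2(X(K))^{\dagger} \to 0.
\]
Since $M_I = 0$, the module $X(K)$ contains no copy of $\Z_p(1)$.
So the image of the first map is $\mu_{m'}$ for some power $m'$ of $p$.

It remains to prove $m' = m$.
As $E^2(X(K))$ has no nonzero finite submodule, we have
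\[
\# X(K)_{\fin} = m' \cdot \#(\fc/\fl)_{\fin}.
\]
In view of assertion (1), it is enough to show that $(\fc/\fl)_{\fin}$ and $E^1(\fc)$ have the same order.

The module $\fc/\fl$ is pseudo-null, so $\fl^{-1} = \fc^{-1}$.
Hence the map $x \mapsto (x\LL_2, -x\LL_1)$ gives an exact sequence
\[
0 \to \fc^{-1} \to \RR^2 \to \fl \to 0.
\]
The reflexive $\Lambda$-module $\fc$ has depth at least two, and thus projective dimension at most one.
Dualizing a free resolution gives an exact sequence
\[
0 \to \fc^{-1} \to \Lambda^a \to \Lambda^b \to E^1(\fc) \to 0.
\]
Let $H^i_{\fm}$ denote local cohomology at the maximal ideal of $\Lambda$.
It vanishes on free modules for $i \leq 2$, and on $\fc$ for $i \leq 1$.
Therefore
\[
(\fc/\fl)_{\fin} = H^0_{\fm}(\fc/\fl) \simeq H^1_{\fm}(\fl) \simeq H^2_{\fm}(\fc^{-1}) \simeq H^0_{\fm}(E^1(\fc)) = E^1(\fc),
\]
and so $m' = m$.
\end{proof}

\end{document}
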